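\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cE{\mathcal{E}}
\def\KL{\mathrm{KL}}
\def\ep{\varepsilon}

\begin{document}

\title{An asymptotically exact majorizing measure theorem and some applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the expected supremum of a Gaussian process equals a majorizing measure integral up to a factor $1+\ep$ and a remainder which involves only projections of low rank. The result determines the constant in the joint modulus of continuity of every Gaussian field with an o-minimal covariance. It also answers a question of Hu and L\^e on the stochastic heat equation.
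\end{abstract}

\section{Introduction}

Let $(X_t)_{t\in T}$ be a centered separable Gaussian process. We identify the index $t$ with the element $X_t$ of the Hilbert space $\cH=L^2(\Omega)$. Thus $|s-t|$ is the canonical distance and $Q(s,t)=\langle s,t\rangle$ is the covariance. Put
\[
w=w(T)=\EE\sup_{t\in T}X_t,\qquad \Delta=\sup_{s,t\in T}|s-t|,\qquad \sigma=\sup_{t\in T}|t|.
\]
The majorizing measure theorem of Fernique \cite{fernique} and Talagrand \cite{talagrand} reads as follows.

\begin{thm}\label{thm:mm}
There is an absolute constant $C$ such that
\[
\frac wC\le \inf_\nu\sup_{t\in T}\int_0^\Delta\sqrt{\log\frac1{\nu(B(t,r))}}\,dr\le Cw ,
\]
where $\nu$ runs over the probability measures on $T$.
\end{thm}

The first inequality grew out of the Garsia-Rodemich-Rumsey lemma \cite{grr}. The theorem gives the order of magnitude of every Gaussian supremum, but it cannot see a constant such as the $\sqrt2$ in L\'evy's modulus of continuity. Such constants have been computed one model at a time, by means of independence, a tree structure or a second moment estimate. The general results on moduli of continuity assume local nondeterminism \cite{mwx} or correlation bounds for the increments \cite{leezhang}, and they locate the constant only between two bounds.

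The following problem is typical. Let $u$ solve the stochastic heat equation with additive white noise. Using their multiparameter Garsia-Rodemich-Rumsey inequality, Hu and L\^e \cite{hule} studied, for $0\le\alpha\le1/4$, the limit
\begin{equation}\label{e.hule}
\kappa_\alpha=\lim_{\delta\downarrow0}\ \sup_{0<|t-s|,|x-y|\le\delta}
\frac{|u(t,y)-u(t,x)-u(s,y)+u(s,x)|}{|t-s|^{\frac14-\alpha}|x-y|^{2\alpha}\,|\log(|t-s||x-y|)|^{\frac12}} .
\end{equation}
They showed that it is finite and asked whether it is a positive constant. They also pointed out that their method does not yield lower bounds.

We shall prove that one integral gives both bounds, with the exact constant, for a large class of processes. Replace the balls in Theorem \ref{thm:mm} by Gaussian kernels, and let $\nu$ be any probability measure on $\cH$:
\begin{equation}\label{e.M}
\cM(T)=\inf_\nu\sup_{t\in T}\int_0^\infty\log\frac1{\int e^{-|t-m|^2/(2r^2)}\,\nu(dm)}\,dr .
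\end{equation}
Let $N_K(r)$ be the largest value of the covering number $N(\Pi T,r)$ (closed balls with centers in the set) among orthogonal projections $\Pi$ of rank at most $K$. Set
\begin{equation}\label{e.R}
\cR_\ep(T)=\int_0^\Delta\sqrt{1+\log N_{K(r)}(r)}\,dr,\qquad K(r)=(8w/r)^{C_0\ep^{-4}},
\end{equation}
where $C_0$ is an absolute constant. Our main result (Theorem \ref{thm:main}) states that for every Gaussian process with $0<w<\infty$ and every $0<\ep\le1$,
\begin{equation}\label{e.main}
w(T)\le\cM(T)\le(1+\ep)\,w(T)+C\ep^{-2}\cR_\ep(T).
\end{equation}
Hence $\cM$ gives the supremum to first order, unless $T$ has a projection of polynomial rank with large entropy. Such projections are present in a Euclidean ball and in mean field spin glasses, and the remainder cannot be omitted (Remark \ref{rem:sharp}).

The remainder is easy to control. If the functions $Q(s,\cdot)$ have Vapnik-Chervonenkis (VC) dimension at most $v$, then (Theorem \ref{thm:vc})
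\begin{equation}\label{e.vc}
w\le \cM(T)\le(1+\ep)w+C\ep^{-4}\sigma\sqrt{v\log(2+w/\sigma)} .
\end{equation}
The dimension $v$ is finite for every covariance on a box of $\RR^n$ which is given by a finite formula in powers, exponentials, logarithms, maxima and the error function. For all such fields, and for every gauge that dominates the standard deviation of the increments, the constant in the joint modulus of continuity is a limit of the quantities \eqref{e.M} (Theorem \ref{thm:modulus}). Neither stationarity nor any form of nondeterminism is assumed.

The closest earlier work is the information theoretic approach to Theorem \ref{thm:mm}. Liu \cite{liu,liu2} characterized $w$ up to constants by a rate-distortion integral. Zadik \cite{zadik} gave a Bayesian proof based on an area identity, which in another form is due to Pathak and Zhivotovskiy \cite{pz}. Comparisons with explicit factors appear in \cite{comparison}. The first inequality in \eqref{e.main} belongs to this circle of ideas, and Lemma \ref{lem:area} is a variant of the area identity. Our contribution is the second inequality, in which the constant factor disappears.

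Its proof rests on the fact that the correlation of any two random vectors is accounted for by information which they almost have in common, together with a part of low rank. This was suggested by the one-basedness theorem of Chevalier and Hrushovski \cite{ch} in model theory. We use the entropy description of hypercontractivity \cite{ag,cc,nair}, and an eigenvalue count in the spirit of Arora, Barak and Steurer \cite{abs}.

Section \ref{sec:common} contains this decomposition, and Section \ref{sec:main} the proof of \eqref{e.main}. In Section \ref{sec:energy} we derive a closed formula for stationary processes and a criterion for a field to be extremal. Section \ref{sec:modulus} treats \eqref{e.vc} and joint moduli of continuity. In Section \ref{sec:spde} we compute $\kappa_\alpha$.

\section{Common information and projections of low rank}\label{sec:common}

We write $H$, $I$ and $\KL$ for entropy, mutual information and relative entropy. We often use the Gibbs inequality
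\[
\int\phi\,dR\le\KL(R\|P)+\log\int e^\phi dP,
\]
which is an equality when $R$ is proportional to $e^\phi P$. The inequalities of Sudakov and Dudley and Gaussian concentration can be found in \cite{lt}. Until Section \ref{sec:spde}, $C$ denotes absolute constants. We fix $0<\ep\le1$ and put
\[
\theta=\ep/20,\qquad \eta=\theta^3/2,\qquad p=2-\eta .
\]

In this section $\xi$ and $\xi'$ take finitely many values. The pair is called \emph{hypercontractive} if $\EE|f(\xi)g(\xi')|\le\|f(\xi)\|_p\|g(\xi')\|_p$ for all $f,g$. For a third variable $W$ we put
\[
c(W)=I(W;\xi\,|\,\xi')+I(W;\xi'\,|\,\xi).
\]
This is small when $W$ is nearly a function of $\xi$ and also nearly a function of $\xi'$.

\begin{lem}\label{lem:dec}
There is a finitely valued $W_0$ such that $(\xi,\xi')$ is hypercontractive given each value of $W_0$, and
\[
c(W_0)\le\theta^3I(\xi;\xi'),\qquad I(\xi;\xi'|W_0)\le I(\xi;\xi').
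\]
\end{lem}
\begin{proof}
For a law $R$ on pairs, with marginals $R^1,R^2$, let $\Phi(R)=pH(R)-H(R^1)-H(R^2)$. Write the law $P$ of $(\xi,\xi')$ as a finite mixture $\sum_a\pi_aP_a$, $\pi_a>0$, for which $\sum_a\pi_a\Phi(P_a)$ is maximal. This is possible because the graph of $\Phi$ has a compact convex hull. Let $W_0$ be the label $a$, and $A=I(W_0;\xi,\xi')$. Comparison with the trivial mixture gives
\[
0\le\sum_a\pi_a\Phi(P_a)-\Phi(P)=I(W_0;\xi)+I(W_0;\xi')-pA=\eta A-c(W_0).
\]
By the chain rule,
\[
I(\xi;\xi')-I(\xi;\xi'|W_0)=A-c(W_0)\ge(1-\eta)A .
\]
Both inequalities of the lemma follow, as $\eta/(1-\eta)\le\theta^3$.

Now let $R\ll P_a$. For small $\tau>0$ we can split $P_a=\tau R+(1-\tau)R_\tau$. By maximality,
\begin{align*}
0&\ge\tau\Phi(R)+(1-\tau)\Phi(R_\tau)-\Phi(P_a)\\
&=\tau\big[\KL(R^1\|P_a^1)+\KL(R^2\|P_a^2)-p\,\KL(R\|P_a)\big]+O(\tau^2).
\end{align*}
So the bracket is nonpositive. Given $f,g>0$, take $R$ proportional to $f(s)g(t)P_a(s,t)$. Then
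\begin{align*}
p\log\int fg\,dP_a&=\int\log f^p\,dR^1+\int\log g^p\,dR^2-p\,\KL(R\|P_a)\\
&\le\log\int f^pdP_a^1+\log\int g^pdP_a^2
\end{align*}
by the Gibbs inequality. This is hypercontractivity.
\end{proof}

\begin{lem}\label{lem:rank}
Let $(\xi,\xi')$ be hypercontractive, and let $k$ be the density of its law with respect to $P^1\otimes P^2$. For $L\ge1$, let $S:L^2(P^1)\to L^2(P^2)$ have kernel $k\mathbf 1_{\{k\le e^L\}}$. Then at most $(eL)^{\theta^{-4}}$ singular values of $S$ exceed $\theta$.
\end{lem}
\begin{proof}
The operators $S$ and $S^*$ preserve positivity and map $1$ to a function bounded by $1$. By duality they are contractions from $L^p$ to $L^{p/(1-\eta)}$. For $q\ge p$, Jensen's inequality gives $|Sf|^{q/p}\le S|f|^{q/p}$ and $|Sf|^q\le S|f|^q$. Hence
\[
\|Sf\|_{q/(1-\eta)}\le\|f\|_q,\qquad \|Sf\|_\infty\le e^{L/q}\|f\|_q ,
\]
and likewise for $S^*$. Let $j=\lceil\eta^{-1}\log L\rceil$, so that $2(1-\eta)^{-j}\ge2L$. The alternating product $\cdots SS^*S$ of $j+1$ factors then maps $L^2$ to $L^\infty$ with norm at most $e^{1/2}$. This also bounds its Hilbert-Schmidt norm, so the singular values of $S$ satisfy $\sum_is_i^{2(j+1)}\le e$. The number of those exceeding $\theta$ is at most
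\[
e\theta^{-2(j+1)}\le e\theta^{-4}L^{4\theta^{-3}\log(1/\theta)}\le(eL)^{\theta^{-4}},
\]
because $\theta\le1/20$.
\end{proof}

The two lemmas combine into the following decomposition.

\begin{prop}\label{prop:common}
Suppose that $0<w<\infty$, and let $C_0$ in \eqref{e.R} be a large absolute constant. There is a function $\Lambda\ge0$ with
\begin{equation}\label{e.Lambda}
\int_0^\infty\Lambda(\beta)\frac{d\beta}{\beta^2}\le C\cR_\ep(T)
\end{equation}
and with the following property. Let $\beta>0$, and let $\xi,\xi'$ take finitely many values in $T$ and satisfy $I(\xi;\xi')\le\beta^2\Delta^2$. Then there are a finitely valued $W$ and vectors $m=m(W)$, $m'=m'(W)$ in the span of these values such that
\begin{align}
c(W)&\le\theta^3I(\xi;\xi')+\Lambda(\beta),\label{e.c}\\
\beta^2\big(\EE|\xi-m|^2+\EE|\xi'-m'|^2\big)&\le(1+2\theta)\beta^2\EE|\xi-\xi'|^2+\Lambda(\beta).\label{e.D}
\end{align}
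\end{prop}
\begin{proof}
For $j\ge0$ put $\delta_j=2^{-j}\Delta$ and $h_j=\log N_{K(\delta_j)}(\delta_j)$. The sequence $h_j$ is nondecreasing and $h_0=0$. Let $\beta_0=0$ and $\beta_j=\sqrt{1+h_j}/\delta_j$ for $j\ge1$. Define
\[
\Lambda(\beta)=2h_j+5\beta^2\delta_j^2\qquad\text{for }\beta_j<\beta\le\beta_{j+1}.
\]
The integral in \eqref{e.Lambda} is at most
\[
\sum_{j\ge1}\frac{2h_j}{\beta_j}+5\sum_{j\ge0}\delta_j^2\beta_{j+1}\le22\sum_{j\ge1}\delta_j\sqrt{1+h_j}\le44\,\cR_\ep(T).
\]

Fix $\beta\in(\beta_j,\beta_{j+1}]$, and put $\delta=\delta_j$, $L=(1+\beta^2\Delta^2)\Delta^2/\delta^2$ and $x=8w/\delta$. Since $\Delta\le\sqrt{2\pi}\,w$, we have $x>3$ and $\Delta/\delta\le x$. Sudakov's inequality gives $h_{j+1}\le\log N(T,\delta/2)\le Cx^2$, with $C$ independent of $C_0$. Therefore $\beta\Delta\le Cx^2$ and $eL\le Cx^6$. For large $C_0$ we obtain $(eL)^{\theta^{-4}}\le K(\delta)$.

Take $W_0$ from Lemma \ref{lem:dec}, and apply Lemma \ref{lem:rank} given $W_0=a$. Let $k_a$ and $S_a$ be the resulting density and operator. Let $\phi_1,\phi_2,\dots$ be the singular functions of $S_a$ in $L^2(P^1_a)$ whose singular values exceed $\theta$. Put $\bar\xi=\xi-\EE[\xi|W_0]$ and $\bar\xi'=\xi'-\EE[\xi'|W_0]$. Denote by $\Pi_a$ the projection onto the span of the vectors $\EE[\phi_i(\xi)\bar\xi\,|\,W_0=a]$. Its rank is at most $K(\delta)$. With $\Pi=\Pi_{W_0}$, set
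\[
\zeta=(1-\Pi)\bar\xi,\qquad\zeta'=(1-\Pi)\bar\xi' .
\]
Given $W_0=a$, every coordinate of $\zeta$ is orthogonal to all the $\phi_i$. Summing over the coordinates, we find for the event $B=\{k_{W_0}(\xi,\xi')\le e^L\}$ that
\[
\EE\big[\langle\zeta,\zeta'\rangle\mathbf 1_B\big]\le\frac\theta2\big(\EE|\zeta|^2+\EE|\zeta'|^2\big).
\]
The negative part of $\log k_{W_0}$ has mean at most $1/e$. Markov's inequality therefore gives
\[
\mathbb P(B^c)\le\frac{I(\xi;\xi'|W_0)+1}L\le\frac{\delta^2}{\Delta^2}.
\]
As $|\zeta|,|\zeta'|\le\Delta$, it follows that
\[
\EE|\xi-\xi'|^2\ge\EE|\zeta-\zeta'|^2\ge(1-\theta)\big(\EE|\zeta|^2+\EE|\zeta'|^2\big)-2\delta^2 .
\]

Finally, choose for each $a$ a $\delta$-net of $\Pi_aT$ with at most $e^{h_j}$ points. Let $U$ and $U'$ be the points of the net nearest to $\Pi\xi$ and $\Pi\xi'$. Put $W=(W_0,U,U')$ and
\[
m=U+(1-\Pi)\EE[\xi|W_0],\qquad m'=U'+(1-\Pi)\EE[\xi'|W_0].
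\]
Then $|\xi-m|^2\le\delta^2+|\zeta|^2$, and similarly for $\xi'$. This gives \eqref{e.D}. Since $U$ is a function of $(W_0,\xi)$, we have $I(W;\xi'|\xi)\le I(W_0;\xi'|\xi)+h_j$. Together with the symmetric bound, this gives \eqref{e.c}.
\end{proof}

\section{The exact majorizing measure inequality}\label{sec:main}

It is convenient to use the variable $\beta=1/r$. For probability measures $\mu$ on $T$ and $\nu$ on $\cH$, let
\begin{gather*}
L_\nu(t,\beta)=-\log\int e^{-\beta^2|t-m|^2/2}\nu(dm),\\
\Psi_\mu(\beta)=\inf_\nu\int L_\nu(t,\beta)\mu(dt),\qquad\Gamma(\mu)=\int_0^\infty\Psi_\mu(\beta)\frac{d\beta}{\beta^2}.
\end{gather*}
Projection onto a closed convex set containing $t$ decreases $|t-m|$. So $\nu$ may be taken on the closed convex hull of $T$, and in $\Psi_\mu$ on that of the support of $\mu$. In particular, $\cM(T)$ depends only on the canonical distance.

Clearly $\Gamma(\mu)\le\cM(T)$. The function $\Psi_\mu$ is nondecreasing and is bounded by $\beta^2\Delta^2/2$ and by $H(\mu)$. If $\xi$ has law $\mu$, the Gibbs inequality and its equality case give the rate-distortion formula
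\begin{equation}\label{e.rd}
\Psi_\mu(\beta)=\inf_U\Big\{I(\xi;U)+\frac{\beta^2}2\EE|\xi-U|^2\Big\},
\end{equation}
where $U$ runs over random vectors coupled with $\xi$.

In the next three lemmas $\mu$ has finite support in a Euclidean space, and $G$ is a standard Gaussian vector of that space, with law $\gamma$. Suppose that $V$ has law $P_t$ given $\xi=t$, for some family $(P_m)$ with $\KL(P_t\|P_m)\le\beta^2|t-m|^2/2$. Taking $U$ independent of $V$ given $\xi$, we have
\[
I(\xi;V)\le I(\xi;U)+I(\xi;V|U)\le I(\xi;U)+\EE\,\KL(P_\xi\|P_U).
\]
Thus, by \eqref{e.rd},
\begin{equation}\label{e.channel}
I(\xi;V)\le\Psi_\mu(\beta).
\end{equation}

\begin{lem}\label{lem:upper}
Every finite $F\subset T$ carries a probability measure $\mu$ with $w(F)\le\Gamma(\mu)$.
\end{lem}
\begin{proof}
Let $t^*$ maximize $\langle G,t\rangle$ over $F$, and let $\mu$ be its law. For real numbers $a_t$ indexed by the support of $\mu$, put
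\[
Z(g)=\sum_t\mu(t)e^{\beta\langle g,t\rangle+a_t},\qquad\varphi(\beta)=\min_a\Big\{\EE\log Z(G)-\sum_t\mu(t)a_t\Big\}.
\]
Modulo constant vectors $a$, the function being minimized is coercive and has a positive definite Hessian. So the minimizer is smooth in $\beta$, and $\varphi(0)=\varphi'(0)=0$. Keeping only the term $t^*$ in $Z$ shows that $\varphi(\beta)\ge\beta w(F)-H(\mu)$.

For the minimizing $a$, let $\xi_\beta=t$ with probability $\mu(t)e^{\beta\langle G,t\rangle+a_t}/Z(G)$ given $G$. The first order condition says that $\xi_\beta$ has law $\mu$. Moreover $\varphi'(\beta)=\EE\langle G,\xi_\beta\rangle$, whence $I(\xi_\beta;G)=\beta\varphi'(\beta)-\varphi(\beta)$. Consequently
\[
w(F)\le\int_0^\infty\Big(\frac{\varphi(\beta)}\beta\Big)'d\beta=\int_0^\infty I(\xi_\beta;G)\frac{d\beta}{\beta^2}.
\]
Given $\xi_\beta=t$, the law of $G$ is $P_t$, where $P_m(dg)$ is proportional to $e^{\beta\langle g,m\rangle}Z(g)^{-1}\gamma(dg)$. Since $\log Z$ is convex, the Brascamp-Lieb inequality \cite{bl} bounds the covariance of every $P_m$ by the identity. The logarithm of the normalizing constant of $P_m$ therefore has Hessian at most $\beta^2$ in $m$. This gives $\KL(P_t\|P_m)\le\beta^2|t-m|^2/2$, and \eqref{e.channel} finishes the proof.
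\end{proof}

From now on $\xi$ has law $\mu$ and is independent of $G$. Put
\[
Y_\beta=\beta\xi+G,\qquad J(\beta)=I(\xi;Y_\beta).
\]
By \eqref{e.channel}, $J\le\Psi_\mu$.

\begin{lem}\label{lem:area}
For each $\beta>0$ there is $\xi'_\beta$ with law $\mu$ such that $\xi,Y_\beta,\xi'_\beta$ is a Markov chain, and
\[
\frac12\int_0^\infty\EE|\xi-\xi'_\beta|^2d\beta\le w(T).
\]
\end{lem}
\begin{proof}
Taking the maximum over all $\xi'$ with law $\mu$ coupled with $(\xi,G)$, let
\[
f(\beta)=\max\EE\Big[\langle G,\xi'\rangle-\frac\beta2|\xi-\xi'|^2\Big]=\max\EE\langle Y_\beta,\xi'\rangle-\beta\EE|\xi|^2 .
\]
The second expression shows that the maximum is attained by some $\xi'_\beta$ generated from $Y_\beta$ alone. The first shows that $f$ is convex, with subgradient $-\frac12\EE|\xi-\xi'_\beta|^2$ at $\beta$. We have $f(0)\le w(T)$, and the choice $\xi'=\xi$ gives $f\ge0$. It remains to integrate the subgradient.
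\end{proof}

The next lemma bounds the information that $\xi$ and $\xi'$ can have in common. Its form is chosen so that the terms containing $J$ cancel on integration.

\begin{lem}\label{lem:nelson}
Let $\xi,Y_\beta,\xi'$ be a Markov chain with $\xi'$ finitely valued. Let $W$ be a finitely valued variable generated from $(\xi,\xi')$, let $m=m(W)$, and put $D=\EE|\xi-m|^2$ and $\rho=1-\theta$. Then
\[
I(W;\xi,\xi')\le\frac{J(\beta)-\rho J(\beta/\rho)}\theta+\frac{1+4\theta}2\beta^2D+\frac{2c(W)}{\theta^2}.
\]
\end{lem}
\begin{proof}
Write $A=I(W;\xi,\xi')$, $c=c(W)$ and $Y=Y_\beta$. We may assume that $G=\rho G'+\sqrt{1-\rho^2}\,G''$, where $G',G''$ are standard Gaussian and $\xi,G',G''$ are independent, and that $\xi'$ is generated from $Y$. With $Y'=(\beta/\rho)\xi+G'$, the sequence $\xi,Y',Y,\xi'$ is a Markov chain.

Let $V$ be $Y$ or $Y'$. Then
\[
0\le A-I(W;V)=I(W;\xi|V)+I(W;\xi'|V,\xi)\le c .
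\]
Indeed, $I(W;\xi'|V,\xi)=H(W|V,\xi)-H(W|\xi,\xi')\le I(W;\xi'|\xi)$. Also, since $I(\xi;\xi'|V)=0$,
\[
I(W;\xi|V)\le I(W,\xi';\xi|V)=I(W;\xi|V,\xi')\le I(W;\xi|\xi').
\]
In particular, $I(W;Y|Y')\le A-I(W;Y')\le c$.

Let $\gamma_\rho$ be the law of $(G,G')$. Nelson's theorem \cite{nelson} states that $\EE|f(G)g(G')|\le\|f\|_{1+\rho}\|g\|_{1+\rho}$. Apply it to the densities of the marginals of a law $R$, raised to the power $1/(1+\rho)$. The Gibbs inequality then gives
\begin{equation}\label{e.nelson}
\KL(R^1\|\gamma)+\KL(R^2\|\gamma)\le(1+\rho)\KL(R\|\gamma_\rho).
\end{equation}
Let $R$ be the law of $(Y-\beta m,\,Y'-(\beta/\rho)m)$ given $W$. Let $\mathcal K$ and $\mathcal K'$ be the means of the two terms on the left of \eqref{e.nelson}. Observe that
\[
Y-\beta m=\rho\big(Y'-(\beta/\rho)m\big)+\sqrt{1-\rho^2}\,G'' .
\]
By the chain rule, the mean of $\KL(R\|\gamma_\rho)$ is therefore $\mathcal K'+I(W;Y|Y')$. Hence
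\begin{equation}\label{e.KK}
\mathcal K\le\rho\mathcal K'+2c .
\end{equation}
Expanding the Gaussian densities, we obtain
\begin{align*}
\mathcal K&=I(W;Y)-J(\beta)+\frac{\beta^2}2D+\beta\EE\langle G,\xi-m\rangle,\\
\rho\mathcal K'&=\rho I(W;Y')-\rho J(\beta/\rho)+\frac{\beta^2}{2\rho}D+\beta\EE\langle G',\xi-m\rangle .
\end{align*}
The vector $G'-G$ is independent of $\xi$, and its covariance is $2\theta$ times the identity. So $I(G'-G;\xi,W)=I(G'-G;W|\xi)\le c$, and the Gibbs inequality yields
\[
\theta\beta\,\EE\langle G'-G,\xi-m\rangle-\theta^3\beta^2D\le c .
\]
We insert these relations in \eqref{e.KK} and use $I(W;Y)-\rho I(W;Y')\ge\theta A-c$. The result is
\[
\theta A\le J(\beta)-\rho J(\beta/\rho)+\Big(\frac\theta{2\rho}+\theta^2\Big)\beta^2D+\Big(3+\frac1\theta\Big)c .
\]
Since $1/\rho\le1+2\theta$ and $3\theta\le1$, the lemma follows.
\end{proof}

We can now prove the main result.

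\begin{thm}\label{thm:main}
Every centered separable Gaussian process satisfies $w(T)\le\cM(T)$. There are absolute constants $C_0$ and $C$ such that, if $0<w(T)<\infty$ and $0<\ep\le1$, then
\[
\cM(T)\le(1+\ep)\,w(T)+C\ep^{-2}\cR_\ep(T).
\]
\end{thm}
\begin{proof}
The first statement follows from Lemma \ref{lem:upper}. For the second, fix a finitely supported $\mu$ on $T$ and $\beta>0$. Let $\xi'=\xi'_\beta$ be as in Lemma \ref{lem:area}. Since $I(\xi;\xi')\le J(\beta)\le\beta^2\Delta^2$, Proposition \ref{prop:common} provides $W$, $m$ and $m'$. The law of $\xi'$ is $\mu$, so \eqref{e.rd} gives
\[
\Psi_\mu(\beta)\le I(W;\xi,\xi')+\frac{\beta^2}2\EE|\xi'-m'|^2 .
\]
By Lemma \ref{lem:nelson}, \eqref{e.c} and \eqref{e.D},
\begin{multline*}
\Psi_\mu(\beta)\le\frac{J(\beta)-\rho J(\beta/\rho)}\theta+2\theta J(\beta)\\
+(1+4\theta)(1+2\theta)\frac{\beta^2}2\EE|\xi-\xi'_\beta|^2+\frac{3\Lambda(\beta)}{\theta^2}.
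\end{multline*}
We integrate against $d\beta/\beta^2$. The integrals of $J(\beta)$ and of $\rho J(\beta/\rho)$ are equal, and they are at most $\Gamma(\mu)<\infty$. Lemma \ref{lem:area} and \eqref{e.Lambda} therefore give
\begin{equation}\label{e.Gamma}
(1-2\theta)\Gamma(\mu)\le(1+4\theta)(1+2\theta)w+C\theta^{-2}\cR_\ep(T).
\end{equation}

It remains to pass from $\Gamma$ to $\cM$. Let $E$ be the closed convex hull of $T$, which is compact by Sudakov's inequality. Put $b_j=(1+\theta)^j/\Delta$. For $j\ge1$ choose $\nu_j$ on $E$ with $\int L_{\nu_j}(t,b_j)\mu(dt)\le\Psi_\mu(b_j)+1/4$, and let $\nu=\sum_{j\ge1}2^{-j}\nu_j$. For $b_{j-1}<\beta\le b_j$ we have
\[
\int L_\nu(t,\beta)\mu(dt)\le\Psi_\mu((1+\theta)\beta)+j .
\]
For $\beta\le b_0$ we use $L_\nu\le\beta^2\Delta^2/2$. Since $\sum_{j\ge1}j(b_{j-1}^{-1}-b_j^{-1})=\Delta(1+\theta)/\theta$, we get
\[
\int\!\!\int_0^\infty L_\nu(t,\beta)\frac{d\beta}{\beta^2}\,\mu(dt)\le B:=(1+\theta)\sup_{\mu'}\Gamma(\mu')+\frac{2\Delta}\theta ,
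\]
the supremum being over finitely supported measures.

If the inner integral is restricted to $\beta\le n$, the left side is convex and weakly continuous in $\nu$, and affine in $\mu$. By the minimax theorem \cite{fan}, the set of $\nu$ on $E$ with
\[
\sup_{t\in T}\int_0^nL_\nu(t,\beta)\frac{d\beta}{\beta^2}\le B
\]
is not empty. These sets are compact and decrease with $n$, so they have a common point. Hence $\cM(T)\le B$. We conclude by \eqref{e.Gamma}, because $\Delta\le\cR_\ep(T)$ and $(1+\theta)(1+2\theta)(1+4\theta)/(1-2\theta)\le1+20\theta$.
\end{proof}

\begin{rem}\label{rem:sharp}
\begin{enumerate}
\item Some remainder is necessary. Let $T$ be the unit ball of $\RR^n$, so that $w\le\sqrt n$. For the uniform measure $\mu$, Jensen's inequality gives $\Psi_\mu(1/r)\ge n\log(r_0/r)$, where $r_0=\mathrm{vol}(T)^{1/n}/\sqrt{2\pi}$. Thus $\cM(T)\ge nr_0\sim\sqrt{en}$.
\item The theorem can be read as a dichotomy. Let $T$ be a large finite set with $\Delta=1$ and $w\ge a\sqrt{\log\#T}$, and suppose that $\cM(T)\ge(1+a)w$. Then $\cR_{a/2}(T)$ is at least of order $\sqrt{\log\#T}$, and small values of $r$ contribute little to it. By Sudakov's inequality, there is a projection $\Pi$ of rank at most $(\log\#T)^{b}$ with $w(\Pi T)\ge w(T)/b$, where $b$ depends only on $a\in(0,1)$.
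\end{enumerate}
\end{rem}

\section{Stationary fields and extremal fields}\label{sec:energy}

The functional $\cM$ can often be computed from the energies
\[
\cE_\mu(\beta)=-\log\iint e^{-\beta^2|s-t|^2/4}\mu(ds)\mu(dt).
\]
Note that $\cE_\mu$ is nondecreasing and that, by Jensen's inequality, $\cE_\mu(\beta)/\beta^2$ is nonincreasing.

\begin{lem}\label{lem:energy}
Let $0<w<\infty$, and let $\mu$ be a probability measure on $T$. For every $b>0$,
\begin{equation}\label{e.energy}
\cM(T)\ge\int_0^\infty\cE_\mu(\beta)\frac{d\beta}{\beta^2}\ge\frac{2\cE_\mu(b)}b .
\end{equation}
If $\xi$ and $\xi'$ both have law $\mu$, then
\begin{equation}\label{e.coupling}
\Psi_\mu(\beta)\le(1+2\theta)\Big(I(\xi;\xi')+\frac{\beta^2}4\EE|\xi-\xi'|^2\Big)+\Lambda(\beta).
\end{equation}
\end{lem}
\begin{proof}
Given $U$ as in \eqref{e.rd}, let $\xi'$ be a conditionally independent copy of $\xi$. Then $I(\xi;\xi')\le I(\xi;U)$ and $\EE|\xi-\xi'|^2\le2\EE|\xi-U|^2$. The Gibbs inequality gives $\cE_\mu\le\Psi_\mu$, which is the first part of \eqref{e.energy}. The second part follows from the two monotonicity properties.

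In \eqref{e.coupling} we may assume that $\mu$ has finite support. Indeed, rounding $\xi,\xi'$ to a finite net does not increase $I(\xi;\xi')$, and $L_\nu(\cdot,\beta)$ is $\beta^2\Delta$-Lipschitz for $\nu$ on the convex hull. We may also assume that $I(\xi;\xi')\le\beta^2\Delta^2$, since the bound is trivial otherwise. With $W,m,m'$ from Proposition \ref{prop:common},
\[
2\Psi_\mu(\beta)\le I(W;\xi)+I(W;\xi')+\frac{\beta^2}2\big(\EE|\xi-m|^2+\EE|\xi'-m'|^2\big).
\]
Now use $I(W;\xi)+I(W;\xi')\le2I(\xi;\xi')+c(W)$, \eqref{e.c} and \eqref{e.D}.
\end{proof}

The first consequence is an exact form of the Dudley-Fernique theorem on stationary processes.

\begin{thm}\label{thm:stat}
Let $T$ be compact with $0<w<\infty$, and suppose that its isometry group is transitive. Let $\lambda$ be the invariant probability measure. Then for any $t\in T$,
\[
\Big|\,w(T)-\int_0^\infty\log\frac1{\int e^{-|s-t|^2/(4r^2)}\lambda(ds)}\,dr\Big|\le\ep w(T)+C\ep^{-2}\cR_\ep(T).
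\]
\end{thm}
\begin{proof}
The integral is $S=\int_0^\infty\cE_\lambda(\beta)\beta^{-2}d\beta$. The bound for $S-w$ follows from \eqref{e.energy} and Theorem \ref{thm:main}.

An isometry $g$ of $T$ extends to the closed convex hull. Hence $\Psi_\mu(\beta)\le\int L_\nu(gs,\beta)\mu(ds)$ for all $\mu$ and $\nu$, and averaging over $g$ gives $\Psi_\mu\le\Psi_\lambda$. By Lemma \ref{lem:upper}, $w\le\Gamma(\lambda)$. The measure with density $\exp(\cE_\lambda(\beta)-\beta^2|s-s'|^2/4)$ with respect to $\lambda\otimes\lambda$ has both marginals equal to $\lambda$. For this coupling the bracket in \eqref{e.coupling} equals $\cE_\lambda(\beta)$. Therefore $w\le(1+2\theta)S+C\cR_\ep(T)$, which gives the bound for $w-S$.
\end{proof}

A sequence of fields with unit variances on sets of $M_n\to\infty$ points is called \emph{extremal} if $w\sim\sqrt{2\log M_n}$, as for independent variables. Chatterjee, Dembo and Ding \cite{cdd} asked for a necessary and sufficient condition for extremality. We obtain one whenever the remainder is negligible.

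\begin{thm}\label{thm:extremal}
Let $T_n$ consist of $M_n\to\infty$ unit vectors. Suppose that $\cR_\ep(T_n)=o(\sqrt{\log M_n})$ for every $\ep$. Then the sequence is extremal if and only if there are probability measures $\lambda_n$ on $T_n$ with
\begin{equation}\label{e.crit}
\sum_{s,t}M_n^{Q(s,t)}\lambda_n(s)\lambda_n(t)\le M_n^{o(1)} .
\end{equation}
\end{thm}
\begin{proof}
We drop the index $n$ and put $b=\sqrt{2\log M}$. Condition \eqref{e.crit} says that $\cE_\lambda(b)\ge(1-o(1))\log M$. It is sufficient by \eqref{e.energy} and Theorem \ref{thm:main}, since always $w\le b$.

Conversely, suppose that $w\sim b$. Fix $\ep$ and take $\mu$ from Lemma \ref{lem:upper}. We have $\Psi_\mu(\beta)\le\psi(\beta):=\min(\beta^2/2,\log M)$ and $\int_0^\infty\psi\beta^{-2}d\beta=b$. Thus
\[
\int_0^\infty(\psi-\Psi_\mu+\Lambda)\frac{d\beta}{\beta^2}=o(b).
\]
So for some $\beta\in[b,(1+\ep)b]$ we have $\Psi_\mu(\beta)-\Lambda(\beta)\ge(1-o(1))\log M$.

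Let $k(s,t)=e^{-\beta^2|s-t|^2/4}$. Maximize $2\sum\mu(s)\log a(s)-\sum a(s)a(t)k(s,t)$ over positive functions $a$ on the support of $\mu$. At the maximum, $a(s)a(t)k(s,t)$ is a probability measure with both marginals equal to $\mu$. For this coupling, the bracket in \eqref{e.coupling} is
\[
2\sum_s\mu(s)\log\frac{a(s)}{\mu(s)}\le2\log\sum_sa(s)=\cE_\lambda(\beta),\qquad\lambda=\frac a{\sum_sa(s)} .
\]
Hence $\cE_\lambda(b)\ge(1+\ep)^{-2}\cE_\lambda(\beta)\ge(1+\ep)^{-3}(1-o(1))\log M$. Letting $\ep$ tend to zero slowly gives \eqref{e.crit}.
\end{proof}

\begin{rem}
The second moment method (see \cite{chatterjee}) requires \eqref{e.crit} with $2Q/(1+Q)$ in place of $Q$. That condition is stronger, and it fails for the branching random walk, which is extremal.
\end{rem}

\section{Exact joint moduli of continuity of Gaussian fields}\label{sec:modulus}

We now bound the remainder by a combinatorial quantity.

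\begin{defn}
The VC dimension (or pseudo-dimension) of $Q$ is the largest $v$ for which there are $t_1,\dots,t_v\in T$ and $z_1,\dots,z_v\in\RR$ such that every subset of $\{1,\dots,v\}$ has the form $\{i:Q(s,t_i)>z_i\}$ for some $s\in T$.
\end{defn}

Suppose that the dimension is at most $v$, where $v\ge1$. We use the following standard fact \cite[Theorem 2.6.7]{vw}. For every probability measure $\lambda$ on $T$ and $0<a<1$, the family $\{Q(s,\cdot):s\in T\}$ splits into at most $(C/a)^{Cv}$ cells of diameter at most $a\sigma^2$ in $L^2(\lambda)$.

\begin{thm}\label{thm:vc}
Suppose that $0<w<\infty$ and that $Q$ has VC dimension at most $v$. Then
\[
\cR_\ep(T)\le C\ep^{-2}\sigma\sqrt{v\log(2+w/\sigma)} .
\]
Consequently, \eqref{e.vc} holds.
\end{thm}
\begin{proof}
Let $\Pi$ have rank at most $K$, where $K\ge1$, and let $r\le\Delta\le2\sigma$. Suppose that $t_1,\dots,t_M\in T$ satisfy $|\Pi t_i-\Pi t_j|>r$ for $i\ne j$. Let $\lambda$ be uniform on these points. Apply the above fact with $a=r^2/(5\sqrt K\sigma^2)$, and let $n_0$ be the number of cells.

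Let $\xi$ have law $\lambda$, and let $\xi'$ be uniform among the $t_i$ in the cell of $\xi$. Then $\xi'$ has law $\lambda$ and $\mathbb P(\xi=\xi')\le n_0/M$. Put $Z=\xi-\xi'$, and let $\tilde Z$ be an independent copy. Since $\xi$ and $\xi'$ lie in the same cell,
\[
\|\EE\,Z\otimes Z\|_{HS}^2=\EE\langle Z,\tilde Z\rangle^2\le(2a\sigma^2)^2 .
\]
It follows that
\[
r^2\Big(1-\frac{n_0}M\Big)\le\EE|\Pi Z|^2\le\sqrt K\,\|\EE\,Z\otimes Z\|_{HS}\le\frac25r^2,
\]
so that $M\le2n_0$. This proves that $\log N_K(r)\le Cv\log(CK\sigma/r)$. With $K=K(r)$ the right side is at most $C\ep^{-4}v\log(C(w+\sigma)/r)$, and we integrate its square root over $(0,2\sigma)$.
\end{proof}

Thus $\cM(T)\sim w(T)$ as soon as $v\log(2+w/\sigma)=o(w^2/\sigma^2)$. The unit ball of $\RR^n$ has $v=n\sim w^2/\sigma^2$, so this condition is optimal apart from the logarithm. Likewise, Theorem \ref{thm:extremal} applies whenever $v\log\log M=o(\log M)$.

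We call a function \emph{definable} if it is definable in an o-minimal expansion of the real field. Two facts about this notion suffice here. First, a definable family of subsets of $\RR^k$ has finite VC dimension \cite[Chapter 5]{dries}. Second, by Wilkie's theorem \cite{wilkie}, a function is definable if it is built in finitely many steps from algebraic operations, $\exp$, $\log$, real powers, $\max$ and the error function. The covariances of fractional Brownian motions and sheets are examples.

For a field $X$ on $[0,1]^n$, let $\square_y^nX(x)$ be its increment over the rectangle with opposite corners $x$ and $y$. This is the alternating sum of the values of $X$ at the $2^n$ corners.

\begin{thm}\label{thm:modulus}
Let $X$ be a continuous centered Gaussian field on $[0,1]^n$ with a definable covariance. Let $\mathcal D$ be any set of pairs $(x,y)$, and let $h:\mathcal D\to(0,\infty)$ be any continuous function. Put
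\[
T_\delta=\Big\{\pm\frac{\square_y^nX(x)}{h(x,y)}:\ (x,y)\in\mathcal D,\ |x-y|\le\delta\Big\}.
\]
Suppose that these sets are not empty and that their largest variance $\sigma_\delta^2$ tends to $0$ with $\delta$. Then, almost surely,
\[
\lim_{\delta\downarrow0}\ \sup_{(x,y)\in\mathcal D,\,|x-y|\le\delta}\frac{|\square_y^nX(x)|}{h(x,y)}=\lim_{\delta\downarrow0}\cM(T_\delta)\in[0,\infty].
\]
\end{thm}
\begin{proof}
The covariance of $a\,\square_y^nX(x)$ and $a'\,\square_{y'}^nX(x')$ is a definable function of $(a,x,y,a',x',y')$. So the set of all real multiples of rectangular increments has a finite VC dimension $v$. This bounds the dimension of each $T_\delta$, whatever $h$ is.

Suppose that $w(T_\delta)<\infty$ for small $\delta$. By Gaussian concentration, the supremum differs from $w(T_\delta)$ by a quantity of order $\sigma_\delta$. Both are monotone in $\delta$, so the supremum converges almost surely to $\lim w(T_\delta)$. The last term in \eqref{e.vc} tends to zero with $\sigma_\delta$. Since $\ep$ is arbitrary, $\lim w(T_\delta)=\lim\cM(T_\delta)$.

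If $w(T_\delta)=\infty$ for all $\delta$, the supremum is almost surely infinite, again by concentration. In this case $\cM(T_\delta)=\infty$ as well.
\end{proof}

\begin{rem}
The same proof applies to the ordinary increments $X(x)-X(y)$. Since $\mathcal D$ is arbitrary, the theorem covers local as well as uniform moduli. To evaluate the limit, one chooses a measure $\nu$ in \eqref{e.M} for an upper bound, and a measure $\mu$ in \eqref{e.energy} or in $\Gamma(\mu)$ for a lower bound.
\end{rem}

\begin{example}
The formula also gives constants that a union bound misses. For $\omega\in\{1,\dots,M\}^n$, let $X_\omega=\sum_B\sqrt{a_B}\,g^B_{\omega|_B}$. Here $B$ runs over the nonempty subsets of $\{1,\dots,n\}$, the $g$'s are independent standard Gaussian variables, and $\sum a_B=1$. The covariance depends only on which coordinates agree, so its VC dimension is bounded in $M$. Theorem \ref{thm:stat} gives
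\[
\lim_{M\to\infty}\frac{\EE\max X_\omega}{\sqrt{\log M}}=\int_0^\infty\min_{A\subset\{1,\dots,n\}}\Big\{\#A+\frac1{2r^2}\sum_{B\not\subset A}a_B\Big\}dr .
\]
This is the ground state of the nonhierarchical random energy model solved by Bolthausen and Kistler \cite{bk}.
\end{example}

\section{The stochastic heat equation with additive white noise}\label{sec:spde}

Let $u$ be the continuous mild solution of $\partial_tu=\frac12\partial_x^2u+\dot W$ on $\RR$ with $u(0,\cdot)=0$, where $\dot W$ is a space-time white noise. We consider $u$ on $[0,1]^2$. Let $p_a$ be the heat kernel and $N$ a standard Gaussian variable. Put
\[
B(a,x)=\EE|x+\sqrt aN|=|x|+\int_0^ap_r(x)dr=2ap_a(x)+x\,\mathrm{erf}\big(x/\sqrt{2a}\big).
\]
Then
\begin{equation}\label{e.cov}
\EE[u(s,x)u(t,y)]=\tfrac12\big[B(t+s,x-y)-B(|t-s|,x-y)\big],
\end{equation}
so the covariance is definable.

We write $\square u$ for the increment in \eqref{e.hule}, and $\tau=|t-s|$, $h=|x-y|$. Let $d$ be the parabolic distance $\sqrt\tau+h$. It follows from \eqref{e.cov} that $\EE|u(P)-u(P')|^2\le Cd(P,P')$. Finally, let
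\[
V(z)=2\,\EE\min(|N|,z).
\]
This function is increasing and concave, with $V'(0)=2$ and $V(\infty)=2\sqrt{2/\pi}$.

\begin{lem}\label{lem:heat}
We have $\EE(\square u)^2\le\sqrt\tau\,V(h/\sqrt\tau)$, and the two sides differ by $O(\tau^2h^2)$ when $s,t\ge1/4$. Next, fix $z>0$. For small $\ell$, let $\mathbf e=(0,z\ell)$ or $\mathbf e=(\ell^2,0)$, and $\nabla u(P)=u(P+\mathbf e)-u(P)$. Then, for $P,P'\in[1/4,3/4]^2$,
\begin{equation}\label{e.decor}
|\EE\,\nabla u(P)\nabla u(P')|\le\frac{C_z\ell^2}{\ell+d(P,P')} .
\end{equation}
\end{lem}
\begin{proof}
Let $A(a)=\int_0^a(p_r(0)-p_r(h))dr$. By \eqref{e.cov},
\[
\EE(\square u)^2=2A(\tau)+\big[A(2t)+A(2s)-2A(t+s)\big].
\]
A direct computation gives $2A(\tau)=\sqrt\tau\,V(h/\sqrt\tau)$. The bracket is nonpositive because $A$ is concave, and it is $O(\tau^2h^2)$ for $s,t\ge1/4$.

If $d(P,P')\le10(1+z)\ell$, then \eqref{e.decor} follows from the Cauchy-Schwarz inequality. Otherwise we use \eqref{e.cov}. Its first term is smooth and contributes $O(\ell^2)$. For the second term we take a second difference in space, or a first difference in time, and use $\partial_aB=\frac12\partial_x^2B=p_a(x)\le C/(\sqrt a+|x|)$.
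\end{proof}

\begin{thm}\label{thm:spde}
On $[0,1]^2$, the limit \eqref{e.hule} is almost surely equal to
\[
\kappa_\alpha=\begin{cases}
2\sqrt2\,(2/\pi)^{1/4}&\text{if }\alpha=0,\\[2pt]
2\displaystyle\max_{z>0}\,z^{-2\alpha}\sqrt{\EE\min(|N|,z)}&\text{if }0<\alpha<1/4,\\[6pt]
2\sqrt5&\text{if }\alpha=1/4 .
\end{cases}
\]
\end{thm}
\begin{proof}
Let $f(z)=z^{-4\alpha}V(z)$ and $S=\sup f<\infty$. The claim is that $\kappa_\alpha^2=2n_\alpha S$, where $n_0=2$, $n_{1/4}=5$ and $n_\alpha=1$ otherwise. Put $z=h/\sqrt\tau$ and $\mathcal L=\log(1/(\tau h))$. By Lemma \ref{lem:heat}, the variable $Z=\square u/(\tau^{1/4-\alpha}h^{2\alpha})$ has variance at most $f(z)$. As in Theorem \ref{thm:modulus}, the limit is the constant $\lim_{\delta\downarrow0}\EE\sup|Z|/\sqrt{\mathcal L}$.

\emph{Upper bound.} Consider the class of rectangles with $2^{-i-1}<\tau\le2^{-i}$ and $2^{-j-1}<h\le2^{-j}$. Let $\ell=\min(2^{-i/2},2^{-j})$. We divide the class into boxes in which $s,t$ vary by at most $\ell^2$ and $x,y$ by at most $\ell$. The number $M$ of boxes is at most $C\tau h\ell^{-6}$, that is,
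\[
\log M\le\mathcal L+\log\max(z^2,z^{-4})+C .
\]
Dudley's inequality gives $\EE\sup|Z|\le C$ on each box. We apply Gaussian concentration, a union bound and the Borel-Cantelli lemma. Almost surely, for all large $i+j$, the supremum of $|Z|$ over the class is at most
\[
\sup_{\rm class}\sqrt{2f(z)\log M}+C(i+j)^{1/4}.
\]
It therefore suffices to check that $f(z)\log\max(z^2,z^{-4})\le(n_\alpha-1)S\mathcal L+C_\alpha$. The left side is bounded on $z\ge1$ if $\alpha>0$, and on $z\le1$ if $\alpha<1/4$. In the two remaining cases we use $\log z^2\le\mathcal L$ and $\log z^{-4}\le4\mathcal L$, respectively.

\emph{Lower bound.} Fix a small $\delta$, let $\ell\to0$, and put $R=\log(1/\ell)$. We choose a random rectangle with sides at most $\delta$ and a number $M=M(\ell)$. Let $q$ be the correlation of the increments over two independent copies of the rectangle. We shall verify that $\EE M^q\le M^{o(1)}$. The normalized increments have bounded VC dimension, by the proof of Theorem \ref{thm:modulus}. Hence \eqref{e.energy} with $b=\sqrt{2\log M}$ and \eqref{e.vc} give
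\begin{equation}\label{e.low}
\EE\sup\frac{\square u}{\|\square u\|_2}\ge(1-o(1))\sqrt{2\log M},
\end{equation}
where the supremum is over the possible values of the rectangle. Call two points \emph{close} if their parabolic distance is at most $R\ell$.

Let $0<\alpha<1/4$, and fix $z$. Take $\tau=\ell^2$, $h=z\ell$ and $M=\ell^{-3}$, with the lower left corner uniform in $[1/3,2/3]^2$. The corners of two copies are close with probability at most $C(R\ell)^3$. If they are not, then $q\le C_z/R$ by \eqref{e.decor}. Thus $\EE M^q\le M^{C_z/R}+CR^3=M^{o(1)}$. Since $\EE Z^2\to f(z)$ and $\mathcal L\sim\log M$, \eqref{e.low} gives $\kappa_\alpha^2\ge2f(z)$.

For the endpoints, let $I=[\frac13,\frac23]$, $I_1=[\frac12-\frac\delta2,\frac12-\frac\delta4]$ and $I_2=[\frac12+\frac\delta4,\frac12+\frac\delta2]$. We take $\square u=\nabla u(P_2)-\nabla u(P_1)$ as follows, with independent uniform coordinates.
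\begin{itemize}
\item If $\alpha=1/4$, let $\mathbf e=(0,\ell)$ and $P_k=(t_k,x)$, where $t_k\in I_k$ and $x\in I$. Put $\nu=5$.
\item If $\alpha=0$, let $\mathbf e=(\ell^2,0)$ and $P_k=(t,x_k)$, where $t\in I$ and $x_k\in I_k$. Put $\nu=4$.
\end{itemize}
Let $M=\ell^{-\nu}$, and let $(P_1',P_2')$ be an independent copy. By \eqref{e.cov} and \eqref{e.decor}, each $\nabla u(P_k)$ carries half of the variance of $\square u$, up to a factor $1+O(\ell)$. Therefore
\[
q\le\tfrac12\#\{k:P_k\text{ is close to }P_k'\}+C_\delta/R .
\]
One given pair is close with probability at most $C_\delta(R\ell)^3$, and both pairs are close with probability at most $C_\delta(R\ell)^\nu$. Since $\nu/2\le3$,
\[
\EE M^q\le C_\delta M^{C_\delta/R}\big(1+M^{1/2}(R\ell)^3+M(R\ell)^\nu\big)=M^{o(1)} .
\]
In both cases $\EE Z^2\to S$ uniformly. Moreover $\log M\sim5\mathcal L$ if $\alpha=1/4$, and $\log M\sim2\mathcal L$ if $\alpha=0$. By \eqref{e.low}, $\kappa_\alpha^2\ge2n_\alpha S$.
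\end{proof}

\begin{rem}
Theorem \ref{thm:spde} answers the question of \cite{hule} in the affirmative. The constant jumps at both endpoints, since $\kappa_0=\sqrt2\,\kappa_{0+}$ and $\kappa_{1/4}=\sqrt5\,\kappa_{1/4-}$. For $0<\alpha<1/4$ the largest increments occur on rectangles of parabolic shape. At the endpoints they occur on long thin rectangles, whose two ends move almost independently.
\end{rem}

\begin{rem}
We do not know whether the rank $K(r)$ in \eqref{e.R} can be lowered to $C_\ep w^2/r^2$, nor whether the logarithm in \eqref{e.vc} can be removed.
\end{rem}

\end{document}
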